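\documentclass[12pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rema}[thm]{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\DeclareMathOperator{\res}{Res}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\Log}{Log}

\title{\bf A short proof of the main theorems on\\ twist vertex operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Starting from the definition of a lower-bounded generalized twisted module,
we give a short proof of Huang's theorems on twist vertex operators: duality,
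the Jacobi identity, and the convergence and commutativity of products of
arbitrary length containing one twist vertex operator. The automorphism need
not be semisimple or of finite order. Duality is a change of variables, and
convergence follows by moving the twist vertex operator from one end of the
product to the other.
\end{abstract}

\section{Introduction}

Twisted modules go back to the work of Frenkel, Lepowsky and Meurman on the
moonshine module \cite{FLM}. Huang \cite{H1} defined them for an arbitrary
automorphism $g$ of a vertex operator algebra $V$, in which case the vertex
operators may contain logarithms. In \cite{H3} he applied skew-symmetry to the
vertex operator map $Y_W$ of a twisted module $W$ and obtained the
\emph{twist vertex operators} $\Y(w,x)$ from $V$ to $W$, on which his
construction of twisted modules \cite{H4} is based. His main theorems on these
operators are duality, a Jacobi identity, and the convergence of products
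\cite[Theorems 4.1, 4.6 and 4.9]{H3}.

These theorems have separate proofs in \cite{H3}. Duality is deduced from the
skew-symmetry theorem for twisted intertwining operators of \cite{H2}, since
generalized by Du and Huang \cite{DH}. The Jacobi identity is computed from
Bakalov's identity for $W$ \cite{B}, which Huang and Yang \cite{HY} had derived
from the axioms. For convergence, weak commutativity and a convergence theorem
are first proved for $Y_W$, and the result is transported by repeated
associativity and analytic extension.

In this paper we prove all three theorems by one short argument in formal
variables, for the same algebras, automorphisms and modules. None of the
auxiliary results just listed is used. Nor do we need an action of $g$ on $W$,
or the fact that the nilpotent part of $\log g$ is a derivation.

The main simplification concerns products. Write $g=e^{2\pi\ii\cL}$. In a matrix
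element of
\[
Y_W(v_1,x_1)\cdots Y_W(v_k,x_k)\,\Y(w,x)\,
Y_V(v_{k+1},x_{k+1})\cdots Y_V(v_n,x_n)v,
\]
apply $(x_j-x)^{\cL}$ to $v_j$ and $x^{\cL}$ to $v$, and multiply by the expected
denominator. The result does not depend on $k$. For $k=n$ it is visibly a power
series in $x$. For $k=0$ it is a power series in $x_1,\dots,x_n$, by a property
of $V$ alone. Its degree is bounded, so it is a polynomial.

The ingredients are known. That skew-symmetry permutes the three series in the
duality property is the $S_3$-symmetry of Frenkel, Huang and Lepowsky
\cite{FHL}. Clearing denominators is the standard way to prove rationality
\cite{FHL,LL}. The single-valuedness of $Y_W(x^{\cL}u,x)$, reproved below, comes
from \cite{B,HY}. Our step from duality to the Jacobi identity is the classical
delta-function argument \cite{FLM,FHL}, which Tan \cite{T1,T2} has carried out
for twisted intertwining operators using these single-valued fields. The
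closest precedent for our treatment of products is \cite[Theorem 3.2]{H4}, where
convergence for generating fields is derived from generalized weak
commutativity. There, weak commutativity of the twisted fields and an action of
$g$ on $W$ are further hypotheses. Comparing the two extreme positions of $\Y$
makes both unnecessary.

We determine the branch of each sum on its whole region of convergence. This
corrects two branch conditions in the arXiv text of \cite{H3}
(Remark \ref{branches}). The exponent in the weak associativity stated there
also needs a correction (Remark \ref{exponent}).

Section 2 fixes notation for $V$ and $g$. Section 3 recalls twisted modules and
writes their duality axiom in formal variables. The theorems are proved in
Section 4.

\section{Vertex superalgebras and automorphisms}

The letters $x$ and $y$, with or without subscripts, are formal variables, and
$z$ is complex. A series may contain complex powers and logarithms, the
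coefficient of each product of powers being a polynomial in the logarithms. It
is \emph{finite} if it has finitely many terms. Substituting $e^cx$ for $x$ means
$x^a\mapsto e^{ca}x^a$ and $\log x\mapsto\log x+c$. As in \cite{H3}, $-x$ stands
for $e^{\pi\ii}x$, and powers and logarithms of binomials are expanded in
nonnegative integral powers of the second summand. For example,
\[
\log(-x+x_1)=\log x+\pi\ii+\log(1-x_1/x).
\]
To evaluate a series at $x=z$ we choose a value of $\log z$ and put
$z^a=e^{a\log z}$. The possible values are
$l_p(z)=\log|z|+\ii\arg z+2\pi\ii p$, where $p\in\Z$ and $0\le\arg z<2\pi$.

With $\delta(x)=\sum_{m\in\Z}x^m$, we have the elementary identity
\cite[Section 2.3]{LL}
\begin{equation}\label{delta}
x_0^{-1}\delta\Big(\frac{x_1-x}{x_0}\Big)
-x_0^{-1}\delta\Big(\frac{-x+x_1}{x_0}\Big)
=x_1^{-1}\delta\Big(\frac{x+x_0}{x_1}\Big).
\end{equation}
Its first term also equals $x_1^{-1}\delta((x_0+x)/x_1)$. In a Laurent polynomial
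multiplying one of these delta functions, the variable in the denominator of
the argument may be replaced by the numerator.

Let $V=\coprod_{n\in\frac12\Z}V_{(n)}$ be a grading-restricted vertex
superalgebra. In particular, each $V_{(n)}$ is finite dimensional, and
$V_{(n)}=0$ for $n\ll0$. Vectors are always taken to have a definite parity
$|u|\in\{0,1\}$. We need only the following basic properties of $V$
(see \cite{FHL,LL}). For homogeneous $u$, the coefficient of $x^a$ in $Y_V(u,x)$
raises weights by $a+\wt u$. We have $Y_V(u,x)\one=e^{xL_V(-1)}u$. Finally, for
$u,v\in V$ and all large $M\in\N$,
\begin{equation}\label{V-local}
x^MY_V(u,x)v\in V[[x]],\qquad (x_1-x_2)^M[Y_V(u,x_1),Y_V(v,x_2)]=0,
\end{equation}
where the bracket is the supercommutator.

Let $g$ be an automorphism of $V$. It preserves each $V_{(n)}$, so $V$ is the
direct sum of the generalized eigenspaces $V^{[\alpha]}$ of $g$ with eigenvalues
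$e^{2\pi\ii\alpha}$, $0\le\Re\alpha<1$. On $V^{[\alpha]}$ put
\[
\cN=\frac1{2\pi\ii}\log(e^{-2\pi\ii\alpha}g),\qquad
\cL=\alpha+\cN,\qquad x^{\cL}=x^\alpha e^{\cN\log x}.
\]
The logarithmic and exponential series terminate on each vector, and
$g=e^{2\pi\ii\cL}$. For $u\in V$, let $V_u$ be the span of $u,gu,g^2u,\dots$. It
is finite dimensional and contains the coefficients of the finite series
$x^{\pm\cL}u$. For $u\in V^{[\alpha]}$, the equality $u=x^{\cL}x^{-\cL}u$ reads
\begin{equation}\label{invert}
u=x^{-\alpha}\sum_{m\ge0}(\log x)^m\,x^{\cL}u^{(m)},
\qquad u^{(m)}=\frac{(-\cN)^mu}{m!}\in V_u .
\end{equation}
For $u,v\in V$ we fix $M(u,v)=M(v,u)\in\N$ such that \eqref{V-local} holds with
this exponent for every pair of vectors in $V_u\times V_v$.

\section{Twisted modules and their vertex operators}

\begin{defn}\label{module}
A \emph{lower-bounded generalized $g$-twisted $V$-module} is a superspace
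$W=\coprod_{n\in\C}W_{[n]}$ with even operators $L_W(0)$, $L_W(-1)$ and an even
linear map $Y_W:V\otimes W\to W\{x\}[\log x]$. The space $W_{[n]}$ is the
generalized eigenspace of $L_W(0)$ with eigenvalue $n$, it vanishes for
$\Re n\ll0$, and $L_W(-1)$ has weight $1$. With $W'=\coprod_nW_{[n]}^*$, the
axioms are:
\begin{enumerate}
\item \emph{Identity and equivariance}: $Y_W(\one,x)=1_W$ and
$Y_W(gu,e^{2\pi\ii}x)=Y_W(u,x)$.
\item \emph{Commutator formulas}:
\begin{align*}
[L_W(0),Y_W(u,x)]&=x\tfrac{d}{dx}Y_W(u,x)+Y_W(L_V(0)u,x),\\
[L_W(-1),Y_W(u,x)]&=\tfrac{d}{dx}Y_W(u,x).
\end{align*}
\item \emph{Duality}: Given $u,v\in V$, $w\in W$ and $w'\in W'$, there are
$t\in\N$ and a finite series $f$ such that, for $p\in\Z$ and
$\log z_j=l_p(z_j)$, the series
\begin{gather*}
\langle w',Y_W(u,z_1)Y_W(v,z_2)w\rangle,\qquad
(-1)^{|u||v|}\langle w',Y_W(v,z_2)Y_W(u,z_1)w\rangle,\\
\langle w',Y_W(Y_V(u,z_1-z_2)v,z_2)w\rangle
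\end{gather*}
converge absolutely for $|z_1|>|z_2|>0$, $|z_2|>|z_1|>0$ and
$|z_2|>|z_1-z_2|>0$, respectively. Each sum is $(z_1-z_2)^{-t}f(z_1,z_2)$,
provided in the last case that $|\arg z_1-\arg z_2|<\frac\pi2$.
\end{enumerate}
\end{defn}

This is \cite[Definition 3.1]{H3} without the action of $g$ on $W$. The parity
and weight of $L_W(-1)$ are implicit there. We fix such a module $W$.

\begin{lemma}\label{field}
For homogeneous $u\in V$, the coefficient of $x^a(\log x)^m$ in $Y_W(u,x)$ raises
weights by $a+\wt u$. For all $u\in V$ and $w\in W$, we have
$Y_W(x^{\cL}u,x)w\in W((x))$.
\end{lemma}

\begin{proof}
For $w\in W_{[n]}$, let $c(w)\in W[\log x]$ be the coefficient of $x^a$ in
$Y_W(u,x)w$. The $L(0)$-commutator formula says
\[
(L_W(0)-a-\wt u-n)\,c(w)=\frac{\partial c(w)}{\partial\log x}+c\big((L_W(0)-n)w\big).
\]
Iterating, we see that a power of $L_W(0)-a-\wt u-n$ kills $c(w)$. This is the
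first assertion. It implies that the real parts of the exponents in
$Y_W(x^{\cL}u,x)w$ are bounded below. By equivariance, this series is invariant
under $x\mapsto e^{2\pi\ii}x$. If $h$ is a nonzero polynomial and $x^ah(\log x)$
is invariant, then $a\in\Z$ by comparing leading coefficients, and then $h$ is
periodic, hence constant.
\end{proof}

Since $V_u$ is finite dimensional, we can fix $K(u,w)\in\N$ with
\begin{equation}\label{K}
x^{K(u,w)}Y_W(x^{\cL}a,x)w\in W[[x]]\qquad(a\in V_u).
\end{equation}

\begin{lemma}\label{formal}
With $t$ and $f$ as in the duality axiom, we have the formal identities
\begin{align}
(y_1-y_2)^t\langle w',Y_W(u,y_1)Y_W(v,y_2)w\rangle&=f(y_1,y_2),\label{W1}\\
y_0^t\langle w',Y_W(Y_V(u,y_0)v,y_2)w\rangle&=f(y_2+y_0,y_2),\label{W2}\\
(-1)^{|u||v|}(y_1-y_2)^t\langle w',Y_W(v,y_2)Y_W(u,y_1)w\rangle&=f(y_1,y_2).\label{W3}
\end{align}
\end{lemma}

\begin{proof}
We only have to justify comparing coefficients. The functions $z^a(\log z)^m$,
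with $0\le\Re a<1$ and $m\in\N$, are linearly independent over the holomorphic
functions on an annulus centered at $0$. To see this, continue a relation $p$
times around $0$ and use the independence of the sequences
$p\mapsto e^{2\pi\ii ap}p^m$. By \eqref{invert} and Lemma \ref{field}, each
product in the axiom is a finite combination of such functions of $z_1$ and
$z_2$, with convergent Laurent series as coefficients. This gives \eqref{W1} and
\eqref{W3}. The iterate is a Laurent series in $z_1-z_2$ whose coefficients are
finite series in $z_2$. Comparing it with the Taylor expansion of $f$ at
$z_1=z_2$, for $\arg z_2\ne0$, gives \eqref{W2}.
\end{proof}

For $v=\one$, \eqref{W1} and \eqref{W2} give
$Y_W(e^{y_0L_V(-1)}u,y_2)=Y_W(u,y_2+y_0)$. Hence, as Gui observed
(see \cite[Remark 3.3]{H3}),
\begin{equation}\label{derivative}
Y_W(L_V(-1)u,x)=\tfrac{d}{dx}Y_W(u,x).
\end{equation}

\section{Twist vertex operators}

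The \emph{twist vertex operator} of $w\in W$, written $(Y^g)_{WV}^W(w,x)$ in
\cite{H3}, is
\begin{equation}\label{twist}
\Y(w,x)v=(-1)^{|v||w|}e^{xL_W(-1)}Y_W(v,-x)w\qquad(v\in V).
\end{equation}
For homogeneous $w$, its coefficient of $x^a(\log x)^m$ raises weights by
$a+\wt w$, by Lemma \ref{field}. Since $x^{\cL}=(-x)^{\cL}e^{-\pi\ii\cL}$,
\eqref{K} gives
\begin{equation}\label{K-twist}
x^{K(v,w)}\Y(w,x)x^{\cL}a\in W[[x]]\qquad(a\in V_v).
\end{equation}
The formal series $\log(x_j-x)$ and $\log(-x+x_j)$ evaluate, respectively, to
\begin{equation}\label{branch}
\log(z_j-z)=
\begin{cases}
\log z_j+\Log(1-z/z_j),&|z_j|>|z|,\\
\log z+\pi\ii+\Log(1-z_j/z),&|z_j|<|z|,
\end{cases}
\end{equation}
where $\Log$ is the principal logarithm.

\begin{thm}\label{duality}
Let $u,v\in V$, $w\in W$ and $w'\in W'$.
\begin{enumerate}
\item Lower truncation: If $v\in V^{[\beta]}$, then
$\Y(w,x)v\in x^{-\beta}W((x))[\log x]$.
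\item Duality: For every sufficiently large $t\in\N$ there is a finite series
$q(x_0,x)$ with
\begin{align}
\langle w',Y_W(u,x_1)\Y(w,x)v\rangle&=x_1^{-t}q(x_1-x,x),\label{D1}\\
(-1)^{|u||w|}\langle w',\Y(w,x)Y_V(u,x_1)v\rangle&=x_1^{-t}q(-x+x_1,x),\label{D2}\\
\langle w',\Y(Y_W(u,x_0)w,x)v\rangle&=(x+x_0)^{-t}q(x_0,x).\label{D3}
\end{align}
At $(x_0,x_1,x)=(z_1-z,z_1,z)$, with any values of the logarithms, these series
converge absolutely to $z_1^{-t}q(z_1-z,z)$ for $|z_1|>|z|>0$, $|z|>|z_1|>0$ and
$|z|>|z_1-z|>0$, respectively. In the first two sums, $\log(z_1-z)$ is given by
\eqref{branch}. If $u\in V^{[\alpha]}$ and $v\in V^{[\beta]}$, then
$q\in x_0^{-\alpha}x^{-\beta}\C[x_0^{\pm1},x^{\pm1},\log x_0,\log x]$.
\item The $L(-1)$-properties:
\[
\tfrac{d}{dx}\Y(w,x)=\Y(L_W(-1)w,x)=L_W(-1)\Y(w,x)-\Y(w,x)L_V(-1).
\]
\end{enumerate}
\end{thm}

\begin{proof}
Part 1 follows from \eqref{invert} and \eqref{K-twist}. For Part 3, differentiate
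\eqref{twist}, using the $L(-1)$-commutator formula for the first expression and
\eqref{derivative} for the second.

For Part 2, that commutator formula gives
$Y_W(u,x_1)e^{xL_W(-1)}=e^{xL_W(-1)}Y_W(u,x_1-x)$. So the left sides of
\eqref{D1}--\eqref{D3} are the values of the functional
$(-1)^{|v||w|}w'\circ e^{xL_W(-1)}$ on
\begin{gather*}
Y_W(u,x_1-x)Y_W(v,-x)w,\qquad Y_W(Y_V(u,x_1)v,-x)w,\\
(-1)^{|u||v|}Y_W(v,-x)Y_W(u,x_0)w .
\end{gather*}
As $W$ is lower bounded, this functional is a finite sum $\sum_jx^jw'_j$ with
$w'_j\in W'$. Apply Lemma \ref{formal} to each $w'_j$, with a common large $t$,
to get finite series $f_j$, and put
\[
q(x_0,x)=\sum_jx^jf_j(x_0,-x).
\]
Now set $y_2=-x$ throughout, $y_1=x_1-x$ in \eqref{W1}, $y_0=x_1$ in \eqref{W2},
and $y_1=x_0$ in \eqref{W3}. This gives \eqref{D1}--\eqref{D3}. The substitution
in \eqref{W1} is allowed because the exponents of $y_2$ there have real parts
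bounded below. The same property of $y_1$ in \eqref{W3} allows the division by
$(x+x_0)^t$.

The right sides are finite sums of products of monomials, binomial series and
logarithmic series, which proves the convergence. The exponents in $q$ are read
from \eqref{D3}, using \eqref{invert}, Lemma \ref{field} and Part 1.
\end{proof}

\begin{rema}\label{branches}
We translate \eqref{branch} into the notation of \cite{H3}; compare
\cite[Section 1.1]{T2}. If $\log z_j=l_p(z_j)$, its first line is $l_p(z_j-z)$
when $|\arg(z_j-z)-\arg z_j|<\frac\pi2$. If $\log z=l_p(z)$ and
$\theta=\arg(z_j-z)-\arg z$, its second line is
\[
l_p(z_j-z)\ \text{ for }\ \tfrac\pi2<\theta<\tfrac{3\pi}2,\qquad
l_{p+1}(z_j-z)\ \text{ for }\ -\tfrac{3\pi}2<\theta<-\tfrac\pi2 .
\]
No other $\theta$ occurs when $|z_j|<|z|$. So the condition $|\theta|<\frac\pi2$
printed in \cite[Theorem 4.9]{H3} is never met and should be replaced by the
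first of these sectors. In \cite[Theorem 4.1]{H3} the second sector is used for
\eqref{D2}, and the branch index of $\log(z_1-z)$ should then be raised by $1$.
Alternatively, one can keep that index and replace $Y_V(u,z_1)$ by $Y_V(gu,z_1)$,
since by \eqref{D3} and equivariance $u\mapsto gu$ changes $q$ to
$q(e^{-2\pi\ii}x_0,x)$. Thus $\Y$ is a twisted intertwining operator of type
$\binom{W}{W\,V}$ in the sense of \cite{H2}, where $V$ acts on itself by
$Y_V(g\,\cdot\,,x)$. This module is isomorphic to $V$ through $g$.
\end{rema}

\begin{thm}[Jacobi identity]\label{jacobi}
For $u,v\in V$ and $w\in W$,
\begin{align*}
&x_0^{-1}\delta\Big(\frac{x_1-x}{x_0}\Big)
Y_W\Big(\Big(\frac{x_1-x}{x_0}\Big)^{\cL}u,x_1\Big)\Y(w,x)v\\
&\quad-(-1)^{|u||w|}x_0^{-1}\delta\Big(\frac{-x+x_1}{x_0}\Big)
\Y(w,x)Y_V\Big(\Big(\frac{-x+x_1}{x_0}\Big)^{\cL}u,x_1\Big)v\\
&=x_1^{-1}\delta\Big(\frac{x+x_0}{x_1}\Big)\Y(Y_W(u,x_0)w,x)v .
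\end{align*}
\end{thm}

\begin{proof}
Put
\begin{equation}\label{ABC}
\begin{aligned}
A&=Y_W((x_1-x)^{\cL}u,x_1)\Y(w,x)v,\\
B&=(-1)^{|u||w|}\Y(w,x)Y_V((-x+x_1)^{\cL}u,x_1)v,\\
C&=\Y(Y_W(x_0^{\cL}u,x_0)w,x)v .
\end{aligned}
\end{equation}
Write $x_0^{\cL}u$ as a finite sum $\sum_jc_j(x_0)u_j$ with scalar finite series
$c_j$. Given $w'\in W'$, apply Theorem \ref{duality} to each $u_j$ with a common
$t$, obtaining $q_j$, and let $Q=\sum_jc_j(x_0)q_j(x_0,x)$. The values of $w'$ on
$A$, $B$ and $C$ are then
\[
x_1^{-t}Q(x_1-x,x),\qquad x_1^{-t}Q(-x+x_1,x),\qquad (x+x_0)^{-t}Q(x_0,x).
\]
By the last of these and Lemma \ref{field}, $Q$ is a Laurent polynomial in $x_0$.
Multiplying \eqref{delta} by $x_1^{-t}Q(x_0,x)$ therefore gives, since $w'$ is
arbitrary,
\begin{equation}\label{J}
x_0^{-1}\delta\Big(\frac{x_1-x}{x_0}\Big)A
-x_0^{-1}\delta\Big(\frac{-x+x_1}{x_0}\Big)B
=x_1^{-1}\delta\Big(\frac{x+x_0}{x_1}\Big)C .
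\end{equation}
This identity is linear in $u$. Replace $u$ by the finite series $x_0^{-\cL}u$.
\end{proof}

\begin{cor}\label{weak}
Let $A$, $B$, $C$ be as in \eqref{ABC}, and let $K,M\in\N$.
\begin{enumerate}
\item Generalized commutator formula:
$A-B=\res_{x_0}x_1^{-1}\delta((x+x_0)/x_1)\,C$.
\item Generalized weak commutativity: If
$x_0^KY_W(x_0^{\cL}u,x_0)w\in W[[x_0]]$, then for every $v\in V$,
\begin{equation}\label{slide}
(x_1-x)^KA=(x_1-x)^KB .
\end{equation}
\item Weak associativity: If $x_1^MY_V(a,x_1)v\in V[[x_1]]$ for all $a\in V_u$,
then
\[
(x_0+x)^MY_W(u,x_0+x)\Y(w,x)v=(x_0+x)^M\Y(Y_W(u,x_0)w,x)v .
\]
\end{enumerate}
\end{cor}

\begin{proof}
Apply $\res_{x_0}$, $\res_{x_0}x_0^K$ and $\res_{x_1}x_1^M$ to \eqref{J}. The
second operation kills the term with $C$, and the third kills the term with $B$.
In the third case, finish by replacing $u$ with $x_0^{-\cL}u$.
\end{proof}

\begin{rema}\label{exponent}
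For $u\in V^{[\alpha]}$, \eqref{invert} shows that $Y_W(x^{\cL}u,x)$ is $x^\alpha$
times the logarithm-free part of $Y_W(u,x)$. So Parts 1 and 2 are
\cite[Corollary 4.7]{H3}. Part 3 is \cite[Proposition 4.4]{H3}, except that the
condition on $M$ is imposed there only for $a=u$. This is the same condition if
$u$ is an eigenvector of $g$, but it does not suffice in general. For example,
let $g$ exchange two orthonormal free bosons $u$ and $v$. Then
$Y_V(u,x)v\in V[[x]]$. But their two-point function in the ground state of the
twisted Fock module of momentum zero is a nonzero multiple of
$(z_1z_2)^{-1/2}(z_1^{1/2}+z_2^{1/2})^{-2}$, which forces $M\ge2$.
\end{rema}

We turn to products of arbitrary length. Fix $v_j\in V^{[\alpha_j]}$ for
$1\le j\le n$, $v\in V^{[\alpha]}$, $w\in W$ and $w'\in W'$. Put
$\epsilon_k=(-1)^{|w|(|v_{k+1}|+\cdots+|v_n|)}$ and
\[
\Delta=\prod_jx_j^{M(v_j,v)}\prod_{i<j}(x_i-x_j)^{M(v_i,v_j)},\qquad
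D=\Delta\;x^{K(v,w)}\prod_j(x_j-x)^{K(v_j,w)} .
\]

\begin{thm}[Convergence]\label{convergence}
There are polynomials $P_{m_1\dots m_nm}$, all but finitely many of them zero,
with the following property. For every $0\le k\le n$ and all values of
$\log z_1,\dots,\log z_k,\log z$, the series
\begin{equation}\label{product}
\epsilon_k\langle w',Y_W(v_1,z_1)\cdots Y_W(v_k,z_k)\Y(w,z)
Y_V(v_{k+1},z_{k+1})\cdots Y_V(v_n,z_n)v\rangle
\end{equation}
converges absolutely for $|z_1|>\cdots>|z_k|>|z|>|z_{k+1}|>\cdots>|z_n|>0$ to
\begin{equation}\label{F}
F=\sum_{m_1,\dots,m_n,m\ge0}
\frac{P_{m_1\dots m_nm}(z_1,\dots,z_n,z)}{D(z_1,\dots,z_n,z)}\,
z^{-\alpha}(\log z)^m\prod_{j=1}^n(z_j-z)^{-\alpha_j}(\log(z_j-z))^{m_j},
\end{equation}
with the branches \eqref{branch}. In particular, the rational coefficients have
poles only at $z_j=0$, $z=0$, $z_i=z_j$ and $z_j=z$, of orders at most
$M(v_j,v)$, $K(v,w)$, $M(v_i,v_j)$ and $K(v_j,w)$, respectively. Each bound
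depends only on the two vectors shown.
\end{thm}

\begin{proof}
For $a_j\in V_{v_j}$ and $a\in V_v$, let
\[
S_k=\epsilon_k\Big\langle w',\ \prod_{j\le k}Y_W((x_j-x)^{\cL}a_j,x_j)\;\Y(w,x)
\prod_{j>k}Y_V((-x+x_j)^{\cL}a_j,x_j)\;x^{\cL}a\Big\rangle,
\]
with the factors in increasing order of $j$.

We first check that $S_k$ is defined and that $D$ can be cancelled from $DS_k$.
Rename $x_1,\dots,x_k,x,x_{k+1},\dots,x_n$ as $y_0,\dots,y_n$, and consider the
matrix element without the powers of $\cL$. If $y_0^{b_0}\cdots y_n^{b_n}$ occurs
in it, possibly with logarithms, then $b_r+\cdots+b_n$ is the weight of an
intermediate vector, up to one of finitely many constants. So these sums have
real parts bounded below, and pairing with $w'$ confines the total degree to a
finite set. The series with these two properties form a module over
$R=\C[[y_1/y_0,\dots,y_n/y_{n-1}]]$, closed under multiplication by finite
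series. This module contains $S_k$, and $D$ is a monomial times a unit of $R$.

By \eqref{K} and \eqref{slide}, whose exponent is independent of the vector acted
on, $(x_k-x)^{K(v_k,w)}(S_k-S_{k-1})=0$ for $1\le k\le n$. Hence
\[
P:=DS_0=DS_1=\cdots=DS_n .
\]
Look at the two ends.

In $DS_n$, the operator $\Y(w,x)$ acts directly on $x^{\cL}a$, and each
$(x_j-x)^{\cL}a_j$ is a power series in $x$. By \eqref{K-twist}, $P$ contains
only nonnegative integral powers of $x$ and no $\log x$.

In $DS_0$, each $(-x+x_j)^{\cL}a_j$ is a power series in $x_j$ with coefficients
from $V_{v_j}$. By \eqref{V-local}, the factor $\Delta$ lets us move the $j$-th
operator $Y_V$ to the far right, and then removes its negative powers of $x_j$.
So $P$ contains only nonnegative integral powers of each $x_j$ and no $\log x_j$.

Thus $P$ is an ordinary power series of bounded total degree, that is, a
polynomial, and each $S_k$ is the expansion of $P/D$ in the corresponding region.

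The polynomial $P=P[a_1,\dots,a_n,a]$ is multilinear in the vectors. Put
\[
P_{m_1\dots m_nm}=P[v_1^{(m_1)},\dots,v_n^{(m_n)},v^{(m)}].
\]
Apply \eqref{invert} to $v$, and to each $v_j$ with $x$ replaced by $x_j-x$ for
$j\le k$ and by $-x+x_j$ for $j>k$. This shows that \eqref{product} is, as a
formal series, the expansion of \eqref{F}. That expansion is a finite sum of
products of finite series with binomial and logarithmic series in the ratios
$y_s/y_r$, $r<s$. These ratios have modulus less than $1$ in the stated region,
so the expansion converges absolutely to \eqref{F}, with the branches
\eqref{branch}.
\end{proof}

\begin{cor}[Commutativity]\label{commutativity}
The function $F$ does not depend on the position $k$ of the twist vertex
operator. Permuting the pairs $(v_j,z_j)$ multiplies $F$ by the sign of the
induced permutation of the odd vectors. Both assertions hold for each rational
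coefficient in \eqref{F}, and hence for each branch.
\end{cor}

\begin{proof}
The first assertion is part of the theorem. By \eqref{V-local}, permuting the
operators $Y_V$ in $DS_0$ multiplies it by the stated sign. The denominator
attached to the permuted data is $\pm D$, so $P/D$ is multiplied by the stated
sign as well.
\end{proof}

By multilinearity this gives \cite[Corollaries 4.3 and 4.10]{H3} for arbitrary
vectors.

\begin{rema}
The convergence theorem for products of the operators $Y_W$ alone
\cite[Theorem 3.10]{H3}, on which the original proof rests, is now a special
case. Take $k=n$, $v=\one$ and $K(\one,w)=0$. Then $\Y(w,x)\one=e^{xL_W(-1)}w$,
and we may set $x=0$ in the formal expansion of \eqref{F}.
\end{rema}

\end{document}
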